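\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}

\title{\bf Density currents and the complex Monge-Amp\`ere equation with an arbitrary measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a K\"ahler class on a compact K\"ahler manifold of dimension $n\ge 2$. We prove that every positive measure of mass $\int\alpha^n$, whether or not it charges pluripolar sets, is the Dinh-Sibony self-product of a closed positive current in $\alpha$ with zero Lelong numbers. More generally, we determine in each bi-degree all the possible sets of density currents of such a current with itself. We also show that the mass lost by the non-pluripolar product can be distributed arbitrarily.
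\end{abstract}

\noindent
\textbf{\textit{Keywords:}} Monge-Amp\`ere equation, density current, Dinh-Sibony product, non-pluripolar product.

\noindent
\textbf{\textit{Mathematics Subject Classification:}} 32U40, 32W20, 32Q15.

\section{Introduction}

In this paper we determine the range of the complex Monge-Amp\`ere operator when products of currents are taken in the sense of the theory of densities of Dinh and Sibony \cite{DS}.

Let $X$ be a connected compact K\"ahler manifold of dimension $n\ge2$, let $\alpha$ be a K\"ahler class on $X$, and put $V:=\int_X\alpha^n$. Denote by $\Tc$ the set of closed positive $(1,1)$-currents in $\alpha$, with the weak topology. Given a positive measure $\mu$ of mass $V$, we look for $T\in\Tc$ whose $n$-th power is $\mu$. Yau \cite{Yau} solved this equation for volume forms, and Ko\l odziej \cite{Kol} for measures with $L^q$ density, $q>1$. Guedj and Zeriahi \cite{GZ} proved that $\mu$ is a non-pluripolar product $\langle T^n\rangle$ exactly when it charges no pluripolar set.

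The non-pluripolar product therefore cannot reach any other measure. Results on measures charging pluripolar sets include a subsolution theorem in domains \cite{ACCP}, constructions for Dirac masses \cite{CG}, and conditional non-existence results for measures on subvarieties \cite{ACP}. The general case is listed as open in \cite[Section 2.2]{DGZ}. The first problem of \cite{AIM} asks for a suitable definition of the operator, and for solutions when $\mu$ is supported on an analytic set other than a point.

Density currents provide an intrinsic definition. We write $T^{\curlywedge p}$ for the \emph{Dinh-Sibony product} of $p$ copies of $T$ when it exists; see Section \ref{sec-prelim}. The measure $T^{\curlywedge n}$ is the classical Monge-Amp\`ere measure if the potentials of $T$ are in the B\l ocki-Cegrell class, by Huynh-Kaufmann-Vu \cite{HKV}. It is equal to $\langle T^n\rangle$ if $T$ has full mass, by Vu \cite{Vu}. Our main result says that this common extension of the two operators is surjective.

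\begin{theorem}\label{th-main}
For every positive measure $\mu$ of mass $V$ on $X$, there is a current $T\in\Tc$ with zero Lelong numbers whose Dinh-Sibony self-product is well-defined and satisfies
$$T^{\curlywedge n}=\mu .$$
Moreover, these solutions are dense in $\Tc$.
\end{theorem}

The equation has an elementary meaning here. By Lemma \ref{le-mollify}, it says that in \emph{every} holomorphic chart, the standard regularizations $u_\epsilon$ of a potential of $T$ satisfy $(\ddc u_\epsilon)^n\to\mu$ as $\epsilon\to0$, without passing to a subsequence.

Theorem \ref{th-main} is a particular case of a description of density currents in all bi-degrees. Let $2\le p\le n$ and let $T\in\Tc$ have zero Lelong numbers. The density currents associated to $p$ copies of $T$ are then pull-backs of closed positive $(p,p)$-currents on $X$. We denote the set of the latter currents by $\Sc_p(T)$, so that $T^{\curlywedge p}=S$ means $\Sc_p(T)=\{S\}$. Let $\Cc_p$ be the closed convex hull of the forms $\omega^p$, where $\omega$ runs over the K\"ahler forms in $\alpha$. By Yau's theorem, $\Cc_n$ is the set of all positive measures of mass $V$.

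\begin{theorem}\label{th-sets}
Let $2\le p\le n$. A set $\Kc$ of $(p,p)$-currents is equal to $\Sc_p(T)$ for some $T\in\Tc$ with zero Lelong numbers if and only if it is a non-empty compact connected subset of $\Cc_p$. In that case, $T$ can be chosen in any non-empty open subset of $\Tc$, and so that $\langle T^p\rangle=0$.
\end{theorem}

This is an analogue for intersections of Kiselman's theorem on tangent cones \cite{Kis}. It shows that the absence of Lelong numbers does not make density currents unique. It also shows, for example, that if $L_1,L_2$ are disjoint lines in $\mathbb P^3$, then $([L_1]+[L_2])/2$ is the square of a closed positive $(1,1)$-current.

Density currents always dominate the non-pluripolar product; see \cite{KV} and \cite[Theorem 3.5]{Vu}. Our last result says that, apart from the bound on its mass, there is no restriction on the difference.

\begin{theorem}\label{th-loss}
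Let $\mu\neq0$ and $\mu_0$ be positive measures such that $\mu+\mu_0$ has mass $V$ and $\mu_0$ charges no pluripolar set. For every $\eta>0$, there is $T\in\Tc$ with zero Lelong numbers such that
$$T^{\curlywedge n}=\langle T^n\rangle+\mu\qquad\text{and}\qquad\|\langle T^n\rangle-\mu_0\|\le\eta,$$
where $\|\cdot\|$ is the total variation norm.
\end{theorem}

We do not know whether one can always take $\eta=0$. Note also that our results do not concern the more restrictive notion of solution in \cite{DGZ}, which requires convergence along all decreasing regularizations.

The solutions are obtained by infinitely many modifications at smaller and smaller scales, in the spirit of convex integration. Each modification is almost invisible in the weak topology. It keeps a proportion $1-\theta$ of the current and sends all the remaining Monge-Amp\`ere mass to a prescribed place (Proposition \ref{pro-step}). This is a strong form of the discontinuity of the Monge-Amp\`ere operator found by Cegrell \cite{Ceg} and Lelong \cite{Lel}. Density currents also see the scales at which the modifications take place. At those scales we only prove a lower bound, and we conclude by comparing cohomology classes, as in \cite{Vu}. A different iterative construction was used by Li and Xia \cite{LX} to produce a Dirac mass with zero Lelong number in the local setting.

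In the projective case our modifications could be built from hypersurfaces of large degree. Since $X$ may contain no hypersurface at all, we construct a substitute in Section \ref{sec-hyp}.

\section{Preliminaries on density currents}\label{sec-prelim}

We use $d^c:=\frac{i}{2\pi}(\dbar-\partial)$. After rescaling $\alpha$, we assume that $V=1$. Fix an integer $2\le p\le n$ and a K\"ahler form $\omega_0\in\alpha$. For $T\in\Tc$, write $T=\omega_0+\ddc u_T$ with $\sup_Xu_T=0$. The map $T\mapsto u_T$ identifies $\Tc$ with a compact subset of $L^1(X)$. Every $u_T$ is a decreasing limit of potentials of K\"ahler forms in $\alpha$, see \cite{BK}. Let $\Tc_b$ be the set of $T\in\Tc$ with bounded potential. Products of such currents are those of Bedford-Taylor \cite{BT82}.

A closed positive current in $\alpha^p$ has mass $1$. Hence, for two such currents,
\begin{equation}\label{eq-coh}
S\ge S'\quad\Longrightarrow\quad S=S'.
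\end{equation}
Let $\|\cdot\|_*$ be the norm on currents dual to the $C^1$ norm. It induces the weak topology on sets of positive currents of bounded mass.

Let $\pi:N\to X$ be the normal bundle of the diagonal of $X^p$, and $A_\lambda$ the multiplication by $\lambda\in\mathbb C^*$ on its fibers. A chart of $X$ gives coordinates $x:=x_p$ and $y_i:=x_i-x_p$, $i<p$, on $X^p$. They locally identify a neighborhood of the diagonal with a neighborhood of the zero section of $N$. Put $R_\lambda:=(A_\lambda)_*T^{\otimes p}$ in these coordinates. By \cite[Proposition 4.4 and Theorem 4.6]{DS}, every sequence tending to $\infty$ has a subsequence $(\lambda_l)$ such that, in all charts, $R_{\lambda_l}$ converges to one and the same closed positive current on $N$. The limit is a \emph{density current} and $(\lambda_l)$ is a \emph{defining sequence} for it. We write $T^{\curlywedge p}=S$ if $\pi^*S$ is the only density current.

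Fix a smooth radial function $\varrho\ge0$ on $\mathbb C^n$ with compact support and integral $1$. In a chart, the subscript $\epsilon$ denotes convolution with $\epsilon^{-2n}\varrho(\cdot/\epsilon)$. The link between density currents and convolutions used below comes from \cite{HKV,KV}.

\begin{lemma}\label{le-mollify}
Let $T\in\Tc$ have zero Lelong numbers. Every density current associated to $p$ copies of $T$ is equal to $\pi^*S$ for a closed positive current $S$ in $\alpha^p$. If $(\lambda_l)$ is a defining sequence and $\epsilon_l:=|\lambda_l|^{-1}$, then $(T_{\epsilon_l})^p\to S$ in every chart.
\end{lemma}

\proof When there are no Lelong numbers, density currents have minimal h-dimension, by \cite[Proposition 3.6]{Vu}. A density current of minimal h-dimension is the pull-back of a closed positive current whose class is the product of the given classes; see \cite{DS} or \cite[Lemma 2.2 and Corollary 2.5]{Vu}. This gives the first assertion.

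Let $\varphi$ be a test form of bi-degree $(n-p,n-p)$ in a chart and $\epsilon:=|\lambda|^{-1}$. Then $\int (T_\epsilon)^p\wedge\varphi=\int R_\lambda\wedge\Phi_\lambda$, where
$$\Phi_\lambda:=\Big(\int\varphi(x-w/\lambda)\,\varrho(w)\prod_{i<p}\varrho(y_i+w)\,d\mathrm{Leb}(w)\Big)\wedge d\mathrm{Leb}(y).$$
For smooth $T$ this is a change of variables, and the general case follows by continuity. As $\lambda\to\infty$, the test forms $\Phi_\lambda$ converge to $\varphi(x)\wedge\varrho'(y)\,d\mathrm{Leb}(y)$ for a function $\varrho'$ of integral $1$. The second assertion follows.
\endproof

We deduce the necessity part of Theorem \ref{th-sets}.

\begin{proposition}\label{pro-nec}
If $T\in\Tc$ has zero Lelong numbers, then $\Sc_p(T)$ is a non-empty compact connected subset of $\Cc_p$.
\end{proposition}

\proof Glue the forms $(T_\epsilon)^p$ of a finite atlas by a partition of unity. We get a continuous path of positive forms on $X$. By Lemma \ref{le-mollify}, it has bounded mass as $\epsilon\to0$ and its cluster set is $\Sc_p(T)$. So this set is non-empty, compact and connected.

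For a psh function with zero Lelong numbers, the difference of its regularizations in two charts tends to $0$ locally uniformly \cite[Lemma 4]{BK}. As in \cite{BK}, we add to the regularized potentials small multiples of fixed cut-off functions and glue them by a regularized maximum. This gives K\"ahler forms $\Omega_\epsilon$ in $(1+o(1))\alpha$ such that, in each chart, $T_\epsilon-\Omega_\epsilon=\ddc v_\epsilon$ with $v_\epsilon\to0$ locally uniformly. We have
$$\Omega_\epsilon^{i}\wedge (T_\epsilon)^{j}-\Omega_\epsilon^{i+1}\wedge (T_\epsilon)^{j-1}=\ddc\big(v_\epsilon\,\Omega_\epsilon^i\wedge (T_\epsilon)^{j-1}\big).$$
By induction on $j$, these mixed products have locally bounded mass and the differences tend to $0$. Thus $(T_\epsilon)^p-\Omega_\epsilon^p\to0$, and $\Sc_p(T)\subset\Cc_p$.
\endproof

We say that a sequence in $\Tc_b$ converges \emph{in capacity} if suitable global potentials do so. The potentials need not be uniformly bounded. By compactness, they then converge in $L^1$ as well.

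\begin{lemma}\label{le-cap}
(i) If $R_{i,k}\to R_i$ in capacity in $\Tc_b$ for $1\le i\le p$, then $\wedge_iR_{i,k}\to\wedge_iR_i$.

(ii) If $R_k\to R$ in capacity in $\Tc_b$ and $\epsilon_k\to0$, then for every strongly positive test form $\varphi$ in a chart,
$$\liminf_{k\to\infty}\int\big((R_k)_{\epsilon_k}\big)^p\wedge\varphi\ge\int R^p\wedge\varphi .$$
\end{lemma}

\proof In a chart, let $v_{i,k}$ be bounded psh functions, uniformly bounded from above, which converge in capacity to bounded psh functions $v_i$. Choose $C$ with $v_i\ge-C+1$. The functions $\max\{v_{i,k},-C\}$ are uniformly bounded and converge in capacity, so the product of their $\ddc$ tends to $\wedge_i\ddc v_i$, see \cite{Xing}. By \cite{BT87}, this product coincides with $\wedge_i\ddc v_{i,k}$ outside $\cup_i\{v_{i,k}\le-C\}$. Its mass on the last set tends locally to $0$, because the capacity of that set does. Hence
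\begin{equation}\label{eq-lsc}
\liminf_{k\to\infty}\int\wedge_i\ddc v_{i,k}\wedge\varphi\ge\int\wedge_i\ddc v_i\wedge\varphi .
\end{equation}
Together with (\ref{eq-coh}), this proves (i).

For (ii), let $v_k\to v$ be local potentials. For fixed $\epsilon$ and large $k$, we have $v_k\le(v_k)_{\epsilon_k}\le(v_k)_\epsilon$, and $(v_k)_\epsilon\to v_\epsilon$ locally uniformly. Since $v_\epsilon$ decreases to $v$, it converges to $v$ in capacity \cite{BT82}. So $(v_k)_{\epsilon_k}\to v$ in capacity, and (\ref{eq-lsc}) applies.
\endproof

\section{A substitute for hypersurfaces of large degree}\label{sec-hyp}

The aim of this section is the following auxiliary result.

\begin{proposition}\label{pro-hyp}
Let $\omega,\gamma$ be K\"ahler forms in $\alpha$. There are smooth closed semi-positive forms $\sigma_k\in\alpha$ such that
$$\sigma_k^l\to\omega\wedge\gamma^{l-1}\quad\text{for }1\le l\le n,\qquad\text{and}\qquad\sup_{\supp\sigma_k}u_{\sigma_k}\to-\infty .$$
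\end{proposition}

If $\alpha$ were integral, we would approximate $\omega$ by normalized hypersurfaces and truncate their potentials by a very negative potential of $\gamma$. In general, we lower the level of truncation by small steps, one ball at a time. In each ball we approximate a current by hypersurfaces close to its support, following an idea of Duval and Sibony \cite{DuS}. Currents concentrated on small sets were used in place of divisors by McCleerey \cite{Mc} and Tosatti \cite{Tos}.

We will use two standard facts. The first is the $L^2$ estimate of H\"ormander \cite[Chapter VIII, Section 6]{Dem}. Let $D\subset X$ be a Stein open set and $\phi$ a smooth function on $D$ with $i\partial\dbar\phi+\mathrm{Ric}(\omega)\ge\omega$. Then every smooth $\dbar$-closed $(0,1)$-form $g$ on $D$ of finite weighted norm is equal to $\dbar e$, with $e$ smooth and
\begin{equation}\label{eq-hor}
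\int_D|e|^2e^{-\phi}\omega^n\le C\int_D|g|^2e^{-\phi}\omega^n .
\end{equation}
Here $C$ does not depend on $D$ or $\phi$. The second fact follows from the Bochner-Martinelli formula: for a smooth function $e$ on a small ball $\B(x,r)$,
\begin{equation}\label{eq-point}
|e(x)|\le C\Big(r^{-n}\|e\|_{L^2(\B(x,r))}+r\sup_{\B(x,r)}|\dbar e|\Big).
\end{equation}

Write $\omega_h:=\omega+\ddc h$. For a smooth function $h$ with $\omega_h>0$, let $\Fc(h)$ be the set of continuous $\omega$-psh functions $w\ge h$ on $X$ such that $\omega_w=0$ on $\{w>h\}$. Such a function is smooth on $\{w>h\}$. The key step is a statement of Runge type.

\begin{lemma}\label{le-runge}
Let $h$ and $b\ge0$ be smooth functions on $X$ with $\supp b$ contained in a coordinate ball. Put $h':=h-b$ and $h'':=h-(n+1)b$. Assume that $\omega_h>0$ and $\omega_{h''}>0$. Then every $w\in\Fc(h)$ is a uniform limit of functions in $\Fc(h')$ on each compact subset $K$ of $\{w>h\}$.
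\end{lemma}

\proof Note that $\omega_{h'}>0$ by convexity. Choose concentric coordinate balls $\B''\Subset\B'\Subset\B$ with $\supp b\subset\B''$, and write $\omega=\ddc\rho$ on $\B$. Let $0\le\chi\le1$ be a smooth function compactly supported in $\B''$ and equal to $1$ near $\supp b$. Put $q:=w-h$, and let $\delta>0$ be so small that $q\ge20\delta$ on $K$. We will find $w'\in\Fc(h')$ with $|w'-w|\le17\delta$ on $K$. The constants $C$ below do not depend on the large integer $k$.

\medskip\noindent
\emph{Step 1. Rational periods.} On $W:=\B\cap\{q>0\}$, the function $\rho+w$ is pluriharmonic and $-q$ is psh. In particular, $W$ is pseudoconvex. Put $U:=\B'\cap\{q>\delta/2\}\Subset W$. The image of $H_1(U,\mathbb Z)$ in $H_1(W,\mathbb Q)$ is free of finite rank. Let $c_1,\ldots,c_m$ be a basis. Since $W$ is Stein, every class in $H^1(W,\mathbb C)$ contains a closed holomorphic $1$-form. So there are pluriharmonic functions $\ell_j$ on $W$ such that the matrix $(\int_{c_i}d^c\ell_j)$ is the identity.

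Let $t\in\mathbb R^m$ be the vector of periods of $d^c(\rho+w)$. We can write $t$ as a finite convex combination $\sum_{i\ge0}a_it^i$, with $a_i>0$, of rational points $t^i$ arbitrarily close to $t$, and with $a_0$ arbitrarily close to $1$. Indeed, take a small rational simplex with $t$ in its interior, fix $a_0<1$, and choose a rational $t^0$ so close to $t$ that $(t-a_0t^0)/(1-a_0)$ is still in the interior. Put $\Phi_i:=\rho+w+\sum_j(t^i_j-t_j)\ell_j$. Then $\sum a_i\Phi_i=\rho+w$, and we can arrange that
\begin{equation}\label{eq-Phi}
|\Phi_i-\rho-w|\le\delta\quad\text{and}\quad\ddc\big(\chi(\Phi_0-\rho-w)\big)\le\omega_{h''}/4\quad\text{on }U,
\end{equation}
\begin{equation}\label{eq-a0}
(1-a_0)\sup_X(w-h')\le\delta/2 .
\end{equation}
From now on, $k$ is a large multiple of the denominators of the $t^i$. Then $k\Phi_i=\log|F_i|$ for a holomorphic function $F_i$ on $U$.

\medskip\noindent
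\emph{Step 2. Local hypersurfaces.} Let $0\le\zeta\le1$ be a smooth function of $q$ which vanishes for $q\le\delta$ and equals $1$ for $q\ge2\delta$. The form $F_i\dbar\zeta$ is smooth and $\dbar$-closed on $\B'$, and bounded by $Ce^{k(\rho+h+3\delta)}$. We solve $\dbar e_i=F_i\dbar\zeta$ on $\B'$ using (\ref{eq-hor}) with the weight $2k(\rho+h)$. By (\ref{eq-point}) with $r=1/k$, we have $|e_i|\le e^{k(\rho+h+4\delta)}$ on $\B''$. The function $f_i:=\zeta F_i-e_i$ is holomorphic on $\B'$. Put
$$g_i:=k^{-1}\log|f_i|-\rho,\qquad G:=\B''\cap\{q>6\delta\}.$$
By (\ref{eq-Phi}),
\begin{equation}\label{eq-f}
g_i\le w+5\delta\quad\text{on }\B'',\qquad|f_i/F_i-1|\le e^{-k(q-5\delta)}\quad\text{on }G .
\end{equation}
Hence $E:=k^{-1}\sum a_i\log(f_i/F_i)$, with the principal logarithm, is holomorphic on $G$ and satisfies
\begin{equation}\label{eq-E}
|E|\le e^{-k(q-5\delta)},\qquad\sum a_ig_i=w+\operatorname{Re}E .
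\end{equation}

\medskip\noindent
\emph{Step 3. A Stein open set in $X$.} Put $w_i:=(1-\chi)w+\chi g_i$, with the convention that $w_i=w$ where $\chi=0$. Then $w_i\le w+5\delta$ on $X$. Let $Y$ be the union of $\{q>6\delta\}$ and the interior of $\{\chi=1\}$. On $Y$, the function $w_i$ is continuous with values in $[-\infty,\infty)$, and smooth where it is finite. By (\ref{eq-f}) and the Cauchy estimates,
\begin{equation}\label{eq-C2}
w_0\to w+\chi(\Phi_0-\rho-w)\quad\text{in }C^2\text{ on }\{q\ge7\delta\}\text{ as }k\to\infty .
\end{equation}
Define
$$\tau:=h''-w_0,\qquad D:=\{\tau<-13\delta\},\qquad D':=\{w_0\ge h'+15\delta\}\subset D .$$
Outside $\supp b$ we have $h''=h$, and so
\begin{equation}\label{eq-tau}
\tau\ge-q-5\delta\quad\text{on }X\setminus\supp b .
\end{equation}
Thus $\{\tau\le-13\delta\}$ is contained in the compact subset $\supp b\cup\{q\ge8\delta\}$ of $Y$. It follows that $D$ is open, $D'$ is compact, and $\tau$ is smooth near $\overline D$.

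On $D$ we have $\ddc\tau=\omega_{h''}-\omega_{w_0}\ge\omega_{h''}/2$. Indeed, $\omega_{w_0}=0$ near $D\cap\supp b$, and on $\{q\ge8\delta\}$ we use (\ref{eq-Phi}) and (\ref{eq-C2}). So $-1/(\tau+13\delta)$ is a strictly psh exhaustion of $D$, and $D$ is Stein.

\medskip\noindent
\emph{Step 4. Correcting the cut-off.} Since $D\cap\supp d\chi\subset G\setminus\supp b$, the form $E\dbar\chi$ is smooth and $\dbar$-closed on $D$. By (\ref{eq-E}) and (\ref{eq-tau}), it is bounded by $Ce^{k(\tau+10\delta)}$. Using (\ref{eq-hor}) with the weight $2k\tau$, we find $\xi$ on $D$ with
$$\dbar\xi=E\dbar\chi,\qquad\int_D|\xi|^2e^{-2k\tau}\omega^n\le Ce^{20k\delta}.$$
We show that $\sup_{D'}|\xi|\to0$. Let $x\in D'$, so that $\tau(x)\le-nb(x)-15\delta$. Put $r:=k^{-1}e^{-kb(x)}$. We claim that
\begin{equation}\label{eq-osc}
\tau\le\tau(x)+C/k\quad\text{on }\B(x,r),
\end{equation}
with $C$ independent of $x$. If $q(x)\ge8\delta$, this follows from (\ref{eq-C2}). Otherwise $x\in\supp b$. On a ball centered at $x$ whose radius is independent of $x$ and $k$, we have $\chi=1$ and $\rho+w\le(\rho+h)(x)+9\delta$. On this ball, (\ref{eq-f}) and the fact that $x\in D'$ give
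$$|f_0|\le e^{k((\rho+h)(x)+14\delta)}\le e^{kb(x)}|f_0(x)| .$$
By the Cauchy estimates, $|f_0|\ge|f_0(x)|/2$ on $\B(x,r)$, which proves (\ref{eq-osc}).

In particular, $\B(x,r)\subset D$. Now (\ref{eq-point}) yields
$$|\xi(x)|\le Cr^{-n}e^{k(\tau(x)+10\delta)}\le Ck^ne^{-5k\delta}.$$

\medskip\noindent
\emph{Step 5. Conclusion.} Put $v:=\sum a_iw_i-\operatorname{Re}\xi$ on $D$. On $D\cap\{q>6\delta\}$, we have $v=w+\operatorname{Re}(\chi E-\xi)$, and $\chi E-\xi$ is holomorphic. In the interior of $D\cap\{\chi=1\}$, we have $v=\sum a_ig_i-\operatorname{Re}\xi$, and $\xi$ is holomorphic. So $\omega_v=0$ wherever $v$ is finite. On $\partial D'$ we have $w_0=h'+15\delta$, and by (\ref{eq-a0}),
$$v\le a_0(h'+15\delta)+(1-a_0)(w+5\delta)+o(1)<h'+16\delta .$$
Therefore the function $w'$ equal to $\max\{v-16\delta,h'\}$ on $D'$ and to $h'$ elsewhere belongs to $\Fc(h')$.

On $K$, we have $w_0\ge w-2\delta\ge h+18\delta$ by (\ref{eq-Phi}) and (\ref{eq-C2}). Hence $K\subset D'$ and $v=w+o(1)$ on $K$. We obtain $w'=w-16\delta+o(1)$ on $K$, as required.
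\endproof

\begin{proof}[Proof of Proposition \ref{pro-hyp}]
Fix $k\ge1$ and write $\gamma=\omega_\psi$ with $\psi\le-k$.

We start from the local models used in \cite[Proposition 2.1]{Tos}. Near each point $x$, the form $\omega$ has a potential $\rho_x$ with a non-degenerate minimum $\rho_x(x)=0$. For small $0<c\le1/k$, the function $\max\{c-\rho_x,0\}$, extended by zero, is in $\Fc(0)$. By Vitali's covering theorem, a finite sum $w$ of such functions with disjoint supports is positive on a compact set $K$ whose complement has volume at most $1/k$. We have $w\in\Fc(0)$ and $w\le1/k$.

Let $\chi_1,\ldots,\chi_m$ be a partition of unity subordinate to coordinate balls, and let $L$ be a large integer. The functions
$$h_{jm+i}:=L^{-1}(j+\chi_1+\cdots+\chi_i)\psi,\qquad0\le j<L,\quad0\le i\le m,$$
decrease from $0$ to $\psi$. Consecutive differences are supported in coordinate balls and are $O(1/L)$ in $C^2$. Each function is within $O(1/L)$ in $C^2$ of some $t\psi$, $0\le t\le1$, and the forms $\omega_{t\psi}$ are uniformly positive. So Lemma \ref{le-runge} applies at each step. We can keep the same $K$ throughout, since a good enough approximation $w'$ of $w$ satisfies $w'>h\ge h'$ on $K$. We end up with $w\in\Fc(\psi)$ such that $|w|\le2/k$ on $K$.

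Let $\kappa$ be a smooth convex function which is constant near $(-\infty,0]$ and satisfies $\kappa(t)=t$ for $t\ge1/k$. Put $q:=w-\psi$ and $\phi_k:=\psi+\kappa(q)$. Then $\phi_k$ is smooth and
$$\sigma_k:=\omega_{\phi_k}=(1-\kappa'(q))\gamma+\kappa''(q)\,dq\wedge d^cq\ge0 .$$
On $\supp\sigma_k$ we have $0\le\phi_k-\psi\le1/k$.

Now let $k\to\infty$. The $\omega$-psh functions $\phi_k$ tend to $0$ in measure, hence in $L^1$. So $\sigma_k\to\omega$ and $u_{\sigma_k}=u_\omega+\phi_k+o(1)$, which is at most $-k+o(1)$ on $\supp\sigma_k$. Finally, for $1\le l<n$,
$$\sigma_k^{l+1}-\sigma_k^l\wedge\gamma=\ddc\big((\phi_k-\psi)\sigma_k^l\big)\to0,$$
because $(\phi_k-\psi)\sigma_k^l$ has mass at most $1/k$. The result follows by induction on $l$.
\end{proof}

\section{Proof of the main results}

Consider a sequence of pairs $(\sigma_k,\gamma_k)$ of smooth closed forms in $\alpha$, with $\sigma_k$ semi-positive and $\gamma_k$ K\"ahler. We call it \emph{deep} if
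$$k^{-1}u_{\sigma_k}<u_{\gamma_k}-k\quad\text{on }\supp\sigma_k .$$
Any current in $\Tc_b$ can then be replaced by $\gamma_k$ near $\supp\sigma_k$ at a negligible cost.

\begin{lemma}\label{le-graft}
Let $(\sigma_k,\gamma_k)$ be a deep sequence and $R\in\Tc_b$. There are $R_k\in\Tc_b$ such that $R_k=\gamma_k$ near $\supp\sigma_k$, $R_k\to R$ in capacity, and $\|R_k^n-R^n\|\to0$.
\end{lemma}

\proof Define
$$R_k:=\omega_0+\ddc\max\big\{(1-k^{-1})u_R+k^{-1}u_{\sigma_k},\ u_{\gamma_k}-k\big\}.$$
Since $u_R\le0$, the maximum is given by the second entry near $\supp\sigma_k$. For large $k$, it is given by the first entry on the open set $\{u_{\sigma_k}>-\sqrt k\}$. The complement of this set has capacity $O(k^{-1/2})$ by the Chern-Levine-Nirenberg inequality, and hence $R^n$-measure $O(k^{-1/2})$. On the set itself, the maximum is $u_R+O(k^{-1/2})$, and $R_k^n\ge(1-k^{-1})^nR^n$. As $R_k^n$ and $R^n$ have the same mass, the lemma follows.
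\endproof

We now use Proposition \ref{pro-hyp} twice in order to prescribe independently the limit of a sequence of forms and the limit of their powers. This is where we need $p\ge2$.

\begin{lemma}\label{le-static}
Let $Q\in\Tc_b$ and let $\omega\in\alpha$ be a K\"ahler form. There is a deep sequence such that
$$\sigma_k\to Q\qquad\text{and}\qquad\sigma_k^l\wedge\gamma_k^{p-l}\to\omega^p\quad\text{for }1\le l\le p .$$
\end{lemma}

\proof Apply Proposition \ref{pro-hyp} to the pair $(\omega,\omega)$ and pass to a subsequence. We get a deep sequence $(\sigma'_k,\omega)$ with $(\sigma'_k)^{p-1}\to\omega^{p-1}$. Lemma \ref{le-graft} gives currents $R_k\to Q$ equal to $\omega$ near $\supp\sigma'_k$. Since $p-1\ge1$,
$$R_k\wedge(\sigma'_k)^{p-1}=\omega\wedge(\sigma'_k)^{p-1}\to\omega^p .$$
The form $\gamma_k:=(1-k^{-1})\sigma'_k+k^{-1}\omega_0$ is K\"ahler. Replacing $\sigma'_k$ by $\gamma_k$ changes the left-hand side by a current of mass $O(1/k)$. K\"ahler forms are dense in $\Tc$ and $\gamma_k$ is smooth. So, approximating each $R_k$, we find K\"ahler forms $\beta_k\in\alpha$ with
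$$\beta_k\to Q,\qquad\beta_k\wedge\gamma_k^{p-1}\to\omega^p .$$
For each fixed $k$, apply Proposition \ref{pro-hyp} to the pair $(\beta_k,\gamma_k)$. A sufficiently late term $\sigma_k$ of the resulting sequence satisfies the inequality defining a deep sequence, together with
$$\|\sigma_k-\beta_k\|_*\le1/k,\qquad\|\sigma_k^l\wedge\gamma_k^{p-l}-\beta_k\wedge\gamma_k^{p-1}\|_*\le1/k\quad(1\le l\le p).$$
This proves the lemma.
\endproof

For $Q\in\Tc$ and $t>0$, put
$$M_t(Q):=\int_{\{u_Q<-t\}}Q\wedge\omega_0^{n-1}\le1 .$$
If $Q_k\to Q$ and $O\Subset\{u_Q<-t\}$ is open, then $u_{Q_k}<-t$ on $O$ for large $k$, by Hartogs' lemma. Hence $M_t$ is lower semi-continuous on $\Tc$. The next result describes the modification that we will iterate.

\begin{proposition}\label{pro-step}
Let $P,Q\in\Tc_b$, let $\omega\in\alpha$ be a K\"ahler form and let $0<\theta<1$. There are $P_k,Q_k\in\Tc_b$ converging weakly to $P,Q$, with the following properties.

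(i) We have $\|P_k^n-P^n\|\to0$ and, for $0\le i\le p$,
$$P_k^{p-i}\wedge Q_k^i\to(1-\theta)^iP^{p-i}\wedge Q^i+\big(1-(1-\theta)^i\big)\omega^p .$$

(ii) For every $t>0$, we have $\liminf_kM_t(Q_k)\ge(1-\theta)M_t(Q)+\theta$.

(iii) Let $0<s\le1$, $T:=(1-s)P+sQ$ and $T_k:=(1-s)P_k+sQ_k$. Let $\varphi$ be a strongly positive test form in a chart, and let $r>0$ be so small that the convolutions with $\epsilon\le r$ are defined near $\supp\varphi$. Then
$$\liminf_{k\to\infty}\ \inf_{0<\epsilon\le r}\int\Big(\big((T_k)_\epsilon\big)^p-(1-\theta)^p(T_\epsilon)^p\Big)\wedge\varphi\ge0 .$$
\end{proposition}

\proof Let $(\sigma_k,\gamma_k)$ be given by Lemma \ref{le-static}. Let $P_k$ and $Q'_k$ be obtained from $P$ and $Q$ by Lemma \ref{le-graft}. Put
$$Q_k:=(1-\theta)Q'_k+\theta\sigma_k .$$
Then $Q_k\to Q$. Since $P_k=Q'_k=\gamma_k$ near $\supp\sigma_k$,
$$P_k^{p-i}\wedge Q_k^i=(1-\theta)^iP_k^{p-i}\wedge(Q'_k)^i+\sum_{l=1}^i\binom il\theta^l(1-\theta)^{i-l}\,\sigma_k^l\wedge\gamma_k^{p-l}.$$
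So (i) follows from Lemmas \ref{le-cap}(i), \ref{le-graft} and \ref{le-static}.

We have $u_{Q_k}=(1-\theta)u_{Q'_k}+\theta u_{\sigma_k}+o(1)\le\theta u_{\sigma_k}+o(1)$. Thus, for large $k$, the set $\{u_{Q_k}<-t\}$ contains $\supp\sigma_k$. It also contains any given open set $O\Subset\{u_Q<-t\}$. Hence $M_t(Q_k)\ge(1-\theta)\int_OQ'_k\wedge\omega_0^{n-1}+\theta$, and (ii) follows.

To prove (iii), it is enough to consider subsequences along which $\epsilon=\epsilon_k$ has a limit $\epsilon_*$. If $\epsilon_*>0$, both $(T_k)_{\epsilon_k}$ and $T_{\epsilon_k}$ converge uniformly to $T_{\epsilon_*}$ on $\supp\varphi$, and the integral has a non-negative limit. If $\epsilon_*=0$, then $(T_{\epsilon_k})^p\to T^p$ by \cite{BT82}. Moreover $T_k\ge(1-\theta)R_k$, where $R_k:=(1-s)P_k+sQ'_k$ converges to $T$ in capacity. We conclude by Lemma \ref{le-cap}(ii).
\endproof

\begin{corollary}\label{cor-convex}
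The forms $\omega^p$, with $\omega\in\alpha$ K\"ahler, are dense in $\Cc_p$.
\end{corollary}

\proof By regularization, the closure of this set of forms contains $Q^p$ for every $Q\in\Tc_b$. By Proposition \ref{pro-step}(i) with $i=p$, it contains the segment joining any two of these forms. Hence it is convex.
\endproof

The results of the Introduction will all be deduced from the following one.

\begin{theorem}\label{th-general}
Let $\Kc$ be a non-empty compact connected subset of $\Cc_p$. Let $P_1,Q_1\in\Tc_b$, $0<s\le1$ and $\eta>0$. Then there are a pair $(P,Q)\in\Tc^2$, arbitrarily close to $(P_1,Q_1)$, and a closed positive current $\Lambda\in\alpha^p$, such that $Q$ is carried by $\{u_Q=-\infty\}$, the current $T:=(1-s)P+sQ$ has zero Lelong numbers, and
$$\Sc_p(T)=(1-s)^p\Lambda+\big(1-(1-s)^p\big)\Kc .$$
If $p=n$, then $\Lambda=\langle P^n\rangle$ and $\|\Lambda-P_1^n\|\le\eta$.
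\end{theorem}

\proof As $\Kc$ is compact and connected, there is a sequence $(Z_j)_{j\ge1}$ in $\Kc$ whose cluster set is $\Kc$ and such that $\|Z_{j+1}-Z_j\|_*\to0$. Put
$$\theta_j:=\min\big\{1/2,\ j^{-1}+\|Z_{j+1}-Z_j\|_*^{1/2}\big\},\qquad\eta_j:=2^{-j}\eta\,\theta_j .$$
Then $\theta_j\to0$, $\sum\theta_j=\infty$, and both $\eta_j$ and $\|Z_{j+1}-Z_j\|_*$ are $o(\theta_j)$. For non-negative numbers $x_j$, the divergence of $\sum\theta_j$ gives
\begin{equation}\label{eq-rec}
x_{j+1}\le(1-\theta_j)x_j+o(\theta_j)\quad\Longrightarrow\quad x_j\to0 .
\end{equation}
In each chart of a finite atlas, choose a countable dense family of strongly positive test forms of bi-degree $(n-p,n-p)$. Enumerate all of them as $(\varphi_m)_{m\ge1}$. For $R\in\Tc$ and small $\epsilon$, put $I_{m,\epsilon}(R):=\int(R_\epsilon)^p\wedge\varphi_m$, computed in the chart of $\varphi_m$. This quantity is jointly continuous in $R$ and $\epsilon>0$.

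\medskip\noindent
\emph{Construction.} We construct pairs $(P_j,Q_j)\in\Tc_b^2$, numbers $r_j$ strictly decreasing to $0$, and nested closed neighborhoods $\Uc_j$ of $(P_j,Q_j)$ in $\Tc^2$ whose diameters tend to $0$. Write
$$T_j:=(1-s)P_j+sQ_j,\qquad S_{j,i}:=P_j^{p-i}\wedge Q_j^i .$$
We require the following for all $j\ge1$, $0\le i\le p$ and all integers $1\le m,t\le j$.
\begin{itemize}
\item[(a)] $|I_{m,\epsilon}(T_j)-\int T_j^p\wedge\varphi_m|\le1/j$ for $0<\epsilon\le r_j$.
\item[(b)] $\|S_{j+1,i}-Z_j-(1-\theta_j)^i(S_{j,i}-Z_j)\|_*\le\eta_j$ and $\|P_{j+1}^n-P_j^n\|\le\eta_j$.
\item[(c)] $1-M_t(Q_{j+1})\le(1-\theta_j)(1-M_t(Q_j))+\eta_j$.
\item[(d)] If $(P,Q)\in\Uc_{j+1}$ and $T=(1-s)P+sQ$, then the Lelong numbers of $T$ are at most $1/j$, we have $M_t(Q)\ge M_t(Q_{j+1})-1/j$, and
\begin{equation}\label{eq-window}
I_{m,\epsilon}(T)\ge(1-\theta_j)^p\int T_j^p\wedge\varphi_m-3/j\qquad\text{for }r_{j+1}\le\epsilon\le r_j .
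\end{equation}
\end{itemize}
Take $\Uc_1$ as small as desired. Since $T_1\in\Tc_b$, property (a) holds for $r_1$ small enough. Suppose that $P_j,Q_j,r_j,\Uc_j$ have been chosen. By Corollary \ref{cor-convex}, there is a K\"ahler form $\omega\in\alpha$ with $\|\omega^p-Z_j\|_*\le\eta_j/2$. Apply Proposition \ref{pro-step} to $P_j,Q_j,\omega,\theta_j$, and let $(P_{j+1},Q_{j+1})$ be a late term of the resulting sequence. Then this pair is in the interior of $\Uc_j$, properties (b) and (c) hold, and by (a),
$$I_{m,\epsilon}(T_{j+1})\ge(1-\theta_j)^p\int T_j^p\wedge\varphi_m-2/j\qquad\text{for all }0<\epsilon\le r_j\text{ and }m\le j .$$
Next choose $r_{j+1}\le r_j/2$ so that (a) holds at the rank $j+1$. Finally, (d) holds on a small enough closed neighborhood $\Uc_{j+1}\subset\Uc_j$. Here we use the joint continuity of $I_{m,\epsilon}$ for $\epsilon\in[r_{j+1},r_j]$, the lower semi-continuity of $M_t$, and the upper semi-continuity of the maximal Lelong number, which vanishes at $T_{j+1}$.

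\medskip\noindent
\emph{The limit.} The pairs $(P_j,Q_j)$ converge to a pair $(P,Q)$ which belongs to every $\Uc_j$. By (d), the current $T:=(1-s)P+sQ$ has zero Lelong numbers. By (c) and (\ref{eq-rec}), we have $M_t(Q_j)\to1$ for each integer $t\ge1$. So $M_t(Q)=1$ by (d), and $Q$ is carried by $\{u_Q=-\infty\}$.

By (b) with $i=0$, the currents $P_j^p$ converge to a closed positive current $\Lambda\in\alpha^p$. For $i\ge1$, property (b) and (\ref{eq-rec}) give $\|S_{j,i}-Z_j\|_*\to0$. Put $H(Z):=(1-s)^p\Lambda+(1-(1-s)^p)Z$. Expanding $T_j^p$, we obtain
\begin{equation}\label{eq-Tj}
T_j^p-H(Z_j)\to0 .
\end{equation}

Let $S\in\Sc_p(T)$, with defining sequence $(\lambda_l)$. Define $j_l$ by $r_{j_l+1}<|\lambda_l|^{-1}\le r_{j_l}$. After extraction, $Z_{j_l}$ converges to some $Z\in\Kc$. Lemma \ref{le-mollify}, (\ref{eq-window}) and (\ref{eq-Tj}) give
$$\int S\wedge\varphi_m\ge\int H(Z)\wedge\varphi_m\qquad\text{for every }m .$$
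Thus $S\ge H(Z)$, and $S=H(Z)$ by (\ref{eq-coh}). Conversely, let $Z\in\Kc$ and choose $j_l\to\infty$ with $Z_{j_l}\to Z$. A subsequence of $(1/r_{j_l})$ is a defining sequence, and the same argument shows that its density current is $\pi^*H(Z)$. Hence $\Sc_p(T)=H(\Kc)$.

Assume finally that $p=n$. By (b), $P_j^n\to\Lambda$ in total variation and $\|\Lambda-P_1^n\|\le\eta$. We use the stability of subsolutions \cite[Lemma 2.8]{DDL}: if $P_j\to P$ in $\Tc$ and $\langle P_j^n\rangle\ge f_j\nu$, where the measure $\nu$ charges no pluripolar set and $0\le f_j\to f$ in $L^1(\nu)$, then $\langle P^n\rangle\ge f\nu$. With $\nu:=\sum2^{-j}P_j^n$, this gives $\langle P^n\rangle\ge\Lambda$. Equality holds because $\Lambda$ has mass $1$.
\endproof

\begin{proof}[End of the proof of Theorems \ref{th-main}, \ref{th-sets} and \ref{th-loss}]
We first observe that if $Q$ is carried by $\{u_Q=-\infty\}$, then every non-pluripolar product having $Q$ as a factor vanishes. Indeed, put $v_t:=\max\{u_Q+t,0\}$. Then $v_t(\omega_0+\ddc v_t)=v_tQ=0$. This identity can be multiplied by smooth forms, and hence by currents of $\Tc_b$, by the convergence theorem of \cite{BT82} for decreasing sequences. So all the truncated products which define the non-pluripolar product vanish on $\{u_Q>-t\}$.

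Theorem \ref{th-sets} now follows from Proposition \ref{pro-nec} and from Theorem \ref{th-general} with $s=1$, since $\Tc_b$ is dense in $\Tc$.

Every probability measure $\mu$ is a weak limit of smooth positive volume forms of mass $1$. By \cite{Yau}, each of them is the $n$-th power of a K\"ahler form in $\alpha$. So $\mu\in\Cc_n$, and Theorem \ref{th-main} is the case $p=n$, $\Kc=\{\mu\}$ of Theorem \ref{th-sets}.

It remains to prove Theorem \ref{th-loss}. The case $\mu_0=0$ is contained in Theorem \ref{th-sets}. Otherwise, define $s$ by $(1-s)^n=\|\mu_0\|$, so that $1-(1-s)^n=\|\mu\|$. By \cite{GZ}, there is $R\in\Tc$ with $\langle R^n\rangle=\mu_0/\|\mu_0\|$. For large $t$, the current $P_1:=\omega_0+\ddc\max\{u_R,-t\}$ satisfies $\|P_1^n-\langle R^n\rangle\|\le\eta/2$. Apply Theorem \ref{th-general} with $p=n$, $Q_1=\omega_0$, $\Kc=\{\mu/\|\mu\|\}$ and $\eta/2$ in place of $\eta$. We get
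$$T^{\curlywedge n}=(1-s)^n\langle P^n\rangle+\mu,\qquad\|(1-s)^n\langle P^n\rangle-\mu_0\|\le\eta .$$
By the multilinearity of non-pluripolar products \cite{BEGZ} and the observation above, we have $\langle T^n\rangle=(1-s)^n\langle P^n\rangle$. This completes the proof.
\end{proof}

\end{document}
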